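\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=2em}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Qt}{\widetilde{\mathbb{Q}}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\mut}{\widetilde{\mu}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
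\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[The martingale property at critical boundaries]{A capacity criterion for the martingale property of stochastic exponentials at critical boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bayraktar and Xing characterize the martingale property of a stochastic exponential driven by a multidimensional diffusion through the sign of a Fichera drift, under an additional condition (T) at boundary points where that drift vanishes. We give an exact criterion at such points. Suppose that the generator is elliptic after rescaling, as it is at square-root boundaries of Kimura or Heston type, and that its coefficients are Dini continuous in the tangential variables. Then mass is lost through a boundary patch if and only if the patch carries a probability measure of finite energy. The energy is Feller's scale integral along the normal lines, weighted by the local densities of the measure. The generator need not be symmetric, the factors may be correlated, and the drift may be merely measurable in the normal variable. The Dini condition is optimal. For arbitrary degeneracy, we show that the sign test is exact under an Osgood modulus of continuity, and that this condition is optimal too.
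\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Consider a diffusion $Y$ that stays in a domain $D\subseteq\R^d$, $d=k+1\ge2$, and an associated stochastic exponential:
\[
dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad S=\cE\Big(\int_0^\cdot\theta(Y_t)\cdot dW_t\Big).
\]
We want to read off from the coefficients whether $S$ is a true martingale. Put $a=\sigma\sigma^\top$ and $\mut=\mu+\sigma\theta$, and let $\Lt=\frac12\sum a_{ij}\partial_{ij}+\sum\mut_i\partial_i$. It is classical that $S$ is a martingale exactly when the $\Lt$-diffusion never leaves $D$. For one factor, Feller's test then gives the answer \cite{MU12}.

For several factors, the main theorem of Bayraktar and Xing \cite[Thm.~3.1]{BX26} uses the Fichera drift
\[
\Ft=\ip{\mut-\tfrac12\dv a}{\nu}\qquad\text{on }\partial D,
\]
where $\nu$ is the outward normal. Let $\rho$ be the distance to $\partial D$ and $h=\ip{a\nabla\rho}{\nabla\rho}$. Under regularity and non-explosion hypotheses, they prove that $S$ is a martingale iff $\Ft\le0$, provided that
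\begin{equation}\tag{T}
h/\rho-2\Lt\rho\le C\rho
\end{equation}
near every \emph{critical point}, by which we mean a zero of $\Ft$ near which $\theta$ is unbounded. They show that (T) is not necessary, solve one logarithmic family in which it fails \cite[Thm.~3.2]{BX26}, and list the general critical case as open \cite[Sec.~8]{BX26}. This paper replaces (T) by a condition that is both necessary and sufficient.

\subsection{The strategy}
Freezing the tangential variables at a boundary point $\xi$ leaves a scalar diffusion on the normal line through $\xi$. Let $E$ be the set of $\xi$ for which this diffusion reaches the boundary. The $\Lt$-diffusion can exit only through $E$, and the question is how large $E$ must be for it to do so.

We freeze the tangential variables but keep the full dependence on the normal variable. The frozen operator is invariant under tangential translations, so the tangential integral of its Green function is an explicit one-dimensional quantity. A Harnack inequality up to the boundary turns this integral into pointwise bounds. The Dini condition transfers the bounds to $\Lt$, and the first and second moment methods turn them into a capacity criterion.

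\subsection{Main results}
Consider first the basic square-root case, in which $h\asymp\rho$ and $a$ has rank $d-1$ on the boundary. Use coordinates $(\rho,z)$, and let
\[
P(x,\xi)=\exp\int_x^{x_0}\frac{2\Lt\rho}{h}(u,\xi)\,du
\]
be the scale density on the normal line through $\xi$.
\begin{itemize}[leftmargin=2em]
\item \emph{The exact criterion} (Theorems~\ref{thm:main} and \ref{thm:local}). Let $h/\rho$ and $\Lt\rho$ be Dini continuous in $z$, uniformly in $\rho$. Under the other hypotheses of \cite[Thm.~3.1]{BX26}, and without (T), $S$ is a true martingale iff $\Ft\le0$ and
\[
\int\!\!\int_0^{x_0}\frac{\pi\{z:|z-\xi|<\sqrt x\}}{x^{(d-1)/2}}\;P(x,\xi)\,dx\,\pi(d\xi)=\infty
\]
for every probability measure $\pi$ on the boundary near a critical point. The theorems also cover Heston-type and mixed degeneracies, and the local one covers correlated square-root factors.
\item \emph{The size of $E$} (Theorem~\ref{thm:local}, Example~\ref{ex:cantor}). In the same setting, with $\Ft\le0$, mass is lost if $E$ has positive surface measure, and is not lost if $E$ has Hausdorff dimension below $d-1$. Both outcomes occur between these cases.
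\item \emph{The sign test} (Corollary~\ref{cor:sign}). Condition (T) can be deleted from \cite[Thm.~3.1]{BX26} if $\nabla a$ and $\mut$ have an Osgood modulus of continuity. Where $h\asymp\rho$, a Dini modulus is enough.
\item \emph{Sharpness} (Section~\ref{sec:sharp}). The exact criterion fails for every modulus that is not Dini, and the general sign test fails for every modulus that is not Osgood. No criterion in terms of $h$ and $\Lt\rho$ alone is possible.
\end{itemize}

\subsection{Relation to the literature}
The classification of boundary points by the sign of $\Ft$ goes back to Fichera; see \cite{OR73}, and \cite{Fri75,SV72} for its probabilistic form. Epstein and Mazzeo \cite{EM13} develop the regularity theory of Kimura operators.

For symmetric operators, capacity is a familiar tool. Fabes, Jerison and Kenig \cite{FJK82} prove a Wiener test for weighted equations. Robinson and Sikora \cite{RS09} show that a divergence-form operator with Lipschitz coefficients is conservative iff the boundary has zero capacity, and Nenciu and Nenciu \cite{NN17} give sufficient conditions in the weighted case. These results start from a symmetrizing measure, which $\Lt$ need not have. Bauman's Wiener test \cite{Bau85} treats uniformly elliptic non-divergence operators, with a capacity defined through the Green function.

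Our energy is a continuous relative of the one that decides transience on trees \cite{Lyo92}. The moment argument of Section~\ref{sec:capacity} is that of Benjamini, Pemantle and Peres \cite{BPP95}. Comparison of a Green function with its frozen version under a Dini-type hypothesis is known in the uniformly elliptic case \cite{DKL22}. The new step here is the two-sided estimate of the Green function at a degenerate boundary by Feller's scale densities (Lemmas~\ref{lem:frozen} and \ref{lem:green}). This is what makes the capacity computable from the coefficients.

\subsection{Organization}
Section~\ref{sec:reduction} fixes the assumptions and recalls known facts. Section~\ref{sec:critical} states and proves the criterion. Section~\ref{sec:SV} applies it to correlated square-root models, Section~\ref{sec:sharp} contains the counterexamples, and Section~\ref{sec:conclusion} records what remains open.

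\section{The reduction to a non-exit problem}\label{sec:reduction}

The first assumption is in force throughout. The second collects the hypotheses of \cite[Thm.~3.1]{BX26} other than (T), and is used only where stated. Let $\Qt_y$ be the law of the $\Lt$-diffusion started at $y$, and $\tau_D$ its exit time from $D$.

\begin{assumption}\label{ass:standing}
The matrix $a$ is continuous and positive definite in $D$. The functions $\mu,\sigma,\theta$ are Borel and locally bounded in $D$. Under the original law, $Y$ almost surely stays in $D$ for all time.
\end{assumption}

\begin{assumption}\label{ass:smooth}
$\partial D\in C^2$, $a\in C^1(\bar D)$, $\mu,\mut\in C(\bar D)$, and $\Qt_y(\tau_D<\infty,\ \sup_{t<\tau_D}|Y_t|=\infty)=0$ for all $y$.
\end{assumption}

We use three standard interior facts about operators with continuous positive definite leading coefficients and locally bounded drift; see \cite[Thm.~1.13.1]{Pin95}, \cite[Ch.~9]{GT01} and \cite[Sec.~2.10]{Kry80}. The martingale problem is well posed up to the exit time. Locally bounded harmonic functions and potentials of locally bounded functions, defined through the diffusion, are solutions in $W^{2,2d}_{\rm loc}$, and It\^o's formula holds in this class. The interior $W^{2,2d}$ estimate and the Krylov--Safonov Harnack inequality are available.

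Say that $\Gamma\subset\partial D$ is \emph{attained} if
\[
\Qt_y(\tau_D<\infty,\ Y_{\tau_D-}\text{ exists and lies in }\Gamma)>0.
\]
This probability is harmonic in $y$, so the property does not depend on $y$. It is also local. Suppose that an attained set is covered by countably many sets $\Gamma_n\subset\partial D$, with open neighbourhoods $N_n$. By the Markov property at rational times, there are $n$ and $y\in D\cap N_n$ such that the diffusion started at $y$ exits through $\Gamma_n$, with positive probability, without first leaving $N_n$.

Near a $C^2$ boundary, put
\[
h=\ip{a\nabla\rho}{\nabla\rho},\qquad g=h/\rho,\qquad \varphi=g-2\Lt\rho .
\]
The next lemma is taken from \cite[Lemmas~2.1, 3.1 and 3.3, Prop.~3.2, Thm.~3.1 and its proof]{BX26}. For part (i) see also \cite{CFY05}.

\begin{lemma}\label{lem:known}\leavevmode
\begin{enumerate}
\item $S$ is a true martingale on $[0,\infty)$ iff $\Qt_y(\tau_D<\infty)=0$ for one, equivalently every, $y$.
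\item Under Assumption~\ref{ass:smooth}, $a\nu=0$ on $\partial D$. The functions $g$ and $\varphi$ extend continuously to $\partial D$, where $\varphi=2\Ft$. On $\{\tau_D<\infty\}$ the limit $Y_{\tau_D-}$ exists in $\partial D$ almost surely.
\item Under Assumption~\ref{ass:smooth}, $\partial D$ is attained if $\Ft>0$ somewhere. A boundary point at which $\Ft<0$, or near which $\theta$ is bounded, has a neighbourhood in $\partial D$ that is not attained.
\end{enumerate}
\end{lemma}

\section{Critical boundary points: the capacity criterion}\label{sec:critical}

\subsection{Patches, energy and the statement of the theorem}
We work in coordinates $y=(r,z)\in(0,\infty)\times\R^k$ and write $\partial_0=\partial_r$. For square-root factors, $r=\sqrt\rho$.

\begin{definition}\label{def:patch}
A \emph{patch} is given by open sets $N\subset\R^d$ and $O\subset\R^k$, a number $r_0\le1$, weights $\gamma_0=1$ and $\gamma_1,\dots,\gamma_k\ge1$, and a homeomorphism $(r,z):\bar D\cap N\to[0,r_0)\times O$ that maps $D\cap N$ onto $(0,r_0)\times O$ as a $C^2$ diffeomorphism. We require that in these coordinates
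\begin{equation}\label{eq:L}
\Lt=q\,\cL,\qquad
\cL=\sum_{i,j=0}^kA_{ij}\,r^{\gamma_i+\gamma_j-2}\,\partial_{ij}+\sum_{i=0}^kB_i\,r^{\gamma_i-2}\,\partial_i ,
\end{equation}
where $A$ is symmetric and, for some constants $0<\beta\le1$ and $\Lambda\ge2$,
\[
A_{00}=1,\qquad |A_{ij}|,|B_i|\le\Lambda,\qquad B_0\ge\beta,\qquad q\ge\beta r .
\]
We identify the \emph{base} $O$ with $\partial D\cap N$. A function $f$ on the patch is \emph{tangentially Dini} if
\begin{equation}\label{eq:dini}
|f(r,z)-f(r,z')|\le\omega(r+|z-z'|)
\end{equation}
for a nondecreasing $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$. The patch is \emph{elliptic} if $A$ is uniformly continuous and uniformly positive definite, and all $A_{ij}$ and $B_i$ are tangentially Dini.
\end{definition}

Put
\[
\|z\|=\max_{i\ge1}|z_i|^{1/\gamma_i},\qquad \Delta(\xi,t)=\{z:\|z-\xi\|<t\},\qquad Q=\gamma_1+\dots+\gamma_k .
\]
Then $\|\cdot\|$ satisfies the triangle inequality, and $\Delta(\xi,t)$ has volume $2^kt^Q$. On the \emph{normal line} $\{z=\xi\}$, the scalar generator $\partial_r^2+B_0(r,\xi)r^{-1}\partial_r$ has scale density
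\[
p(t,\xi)=\exp\int_t^{r_0}B_0(u,\xi)\,\frac{du}{u}.
\]
Its speed density is bounded. By Feller's test, it reaches $0$ exactly when $\xi$ belongs to
\[
E=\Big\{\xi\in O:\int_0^{r_0}p(t,\xi)\,dt<\infty\Big\}.
\]
The \emph{energy} of a finite measure $\pi$ on $O$ is
\begin{equation}\label{eq:energy}
\cI(\pi)=\int_O\int_0^{r_0}\frac{\pi(\Delta(\xi,t))}{t^Q}\;p(t,\xi)\,dt\,\pi(d\xi).
\end{equation}

For points that lie in no elliptic patch we use a weakening of (T).

\begin{definition}\label{def:O}
Condition (O) holds at a boundary point if $\varphi\le\varpi(\rho)$ near it, where $\varpi:(0,\infty)\to(0,\infty)$ is concave and nondecreasing, and satisfies the Osgood condition $\int_0^1dt/\varpi(t)=\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:standing} and \ref{ass:smooth} hold. Take any family of elliptic patches such that (O) holds at every critical point not covered by their bases. Then $S$ is a true martingale on $[0,\infty)$ if and only if
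\begin{enumerate}
\item $\Ft\le0$ on $\partial D$, and
\item $\cI(\pi)=\infty$ for every probability measure $\pi$ on the base of any of these patches.
\end{enumerate}
\end{theorem}

The empty family and $\varpi(t)=Ct$ give the equivalence of \cite[Thm.~3.1]{BX26}. The substance of Theorem~\ref{thm:main} is the following local statement, which does not use Assumption~\ref{ass:smooth}.

\begin{theorem}\label{thm:local}
In an elliptic patch, an open set $O'\subset O$ is attained if and only if it carries a probability measure of finite energy. The measure can then be chosen to be carried by $E$. In particular:
\begin{enumerate}
\item $O'$ is attained if $E\cap O'$ has positive Lebesgue measure;
\item $O'$ is not attained if $\liminf_{r\downarrow0}\inf_zB_0(r,z)\ge1$ and $E\cap O'$ has Euclidean Hausdorff dimension less than $k$.
\end{enumerate}
\end{theorem}

The next lemma produces patches from the original coefficients. Let $z_0=\rho,z_1,\dots,z_k$ be coordinates near a boundary point $x^0$ that are $C^2$ up to the boundary. Put $\hat a_{ij}=\ip{a\nabla z_i}{\nabla z_j}$ and $\hat b_i=\Lt z_i$.

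\begin{lemma}\label{lem:chart}
Let Assumption~\ref{ass:smooth} hold, and let $\Ft(x^0)=0$ and $g(x^0)>0$.
\begin{enumerate}
\item Near $x^0$, $(\sqrt\rho,z)$ is a patch with all weights equal to $1$ and $B_0=1-2\varphi/g$.
\item Let $0\in J\subset\{0,\dots,k\}$, with $a\nabla z_j=0$ on $\partial D$ near $x^0$ for $j\in J$. Suppose that $(\hat a_{ij}/\rho)_{i,j\in J}$ and $(\hat a_{ij})_{i,j\notin J}$ are positive definite at $x^0$. Suppose also that $\hat a_{ij}/\rho$ and $\hat b_j$, for $i,j\in J$, are Dini continuous in $z$ uniformly in $\rho$. Then $(\sqrt\rho,z)$ is an elliptic patch near $x^0$, with $\gamma_j=2$ for $j\in J\setminus\{0\}$ and $\gamma_j=1$ otherwise.
\end{enumerate}
\end{lemma}

The case $J=\{0\}$ is the Kimura type of the introduction, where $p(t,\xi)$ is a constant multiple of $tP(t^2,\xi)$. The case $J=\{0,\dots,k\}$ is the Heston type.

\begin{proof}
The substitution $\rho=r^2$ gives \eqref{eq:L} with $q=g/8$ and, for $i,j\ge1$,
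\begin{equation}\label{eq:chart}
B_0=\frac{4\hat b_0}{g}-1,\qquad A_{0j}=\frac{2\hat a_{0j}}{g\,r^{\gamma_j}},\qquad A_{ij}=\frac{4\hat a_{ij}}{g\,r^{\gamma_i+\gamma_j-2}},\qquad B_j=\frac{8\hat b_j\,r^{2-\gamma_j}}{g}.
\end{equation}
Thus $B_0=1-2\varphi/g$, which tends to $1$ at $x^0$. Each $\hat a_{ij}$ is $C^1$, and it vanishes on the boundary if one of its indices is in $J$; for (i), take $J=\{0\}$. Hence all the coefficients are bounded, which proves (i).

In (ii), the entries of $A$ with exactly one index in $J$ are $O(r)$, as are the $B_j$ with $j\notin J$. They therefore satisfy \eqref{eq:dini}. The two diagonal blocks of $A$ are continuous up to the boundary, and at $x^0$ they are congruent to the two given matrices. These blocks and the remaining $B_j$ satisfy \eqref{eq:dini} by hypothesis and because $\hat a\in C^1$.
\end{proof}

With more regularity in the normal direction, condition (ii) of Theorem~\ref{thm:main} is not needed.

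\begin{corollary}\label{cor:sign}
Let Assumptions~\ref{ass:standing} and \ref{ass:smooth} hold. Suppose that near each critical point $x^0$, the functions $\nabla a$ and $\mut$ have a common concave modulus of continuity $\varpi$ along the segments normal to $\partial D$, and that
\[
\int_0^1\frac{dt}{\varpi(t)}=\infty,\qquad\text{or}\qquad g(x^0)>0\ \text{ and }\int_0^1\frac{\varpi(t)}t\,dt<\infty .
\]
Then $S$ is a true martingale if and only if $\Ft\le0$ on $\partial D$.
\end{corollary}

The proofs take up the rest of the section. Section~\ref{sec:normal} shows that exits occur only through $E$. Sections~\ref{sec:frozen} and \ref{sec:unfreeze} estimate the Green function, Section~\ref{sec:capacity} proves Theorem~\ref{thm:local}, and Section~\ref{sec:proof} deduces the global statements. Constants $C$, and those implicit in $\asymp$, depend only on the patch unless stated otherwise.

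\subsection{Local analysis along the normal lines}\label{sec:normal}
Write $Y_t=(r_t,Z_t)$ for the $\cL$-diffusion. Let $\zeta$ be its exit time from a cylinder $(0,r_1)\times O_1$, where $r_1<r_0$ and $O_1\subset\subset O$. Since $\cL r\ge\beta/r$, It\^o's formula gives
\begin{equation}\label{eq:occupation}
\E_y\int_0^\zeta\frac{dt}{r_t}\le\frac{r_1}{\beta}.
\end{equation}
The diffusion coefficients are bounded and the drift is $O(1/r)$. Hence $\zeta<\infty$ and $Y_{\zeta-}$ exists. The $\Lt$-diffusion is a time change of this process, and it leaves the cylinder at the time $\int_0^\zeta dt/q(Y_t)$, which is finite because $q\ge\beta r$. So we may decide attainment using $\cL$.

The first result needs no ellipticity in the tangential directions.

\begin{proposition}\label{prop:normal}
In any patch, let $B^*$ be Borel and tangentially Dini, with $\beta\le B^*\le\Lambda$. Define $p^*$ and $E^*$ from $B^*$ as $p$ and $E$ were defined from $B_0$.
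\begin{enumerate}
\item If $B_0\ge B^*$, then $O\setminus E^*$ is not attained.
\item If $B_0\le B^*$ and $E^*$ has an interior point, then $O$ is attained.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a ball $O_1\subset\subset O$ and a small $r_1$. Mollify $B^*(r,\cdot)$ at the Euclidean scale $r$. The result $\bar B\ge\beta$ satisfies
\[
|\bar B-B^*|\le\omega(2r),\qquad |\nabla_z^j\bar B|\le C\omega(2r)r^{-j}\quad(j=1,2).
\]
Define
\[
\omega_1(r)=r\int_r^{r_1}\frac{\omega(2u)}{u^2}\,du,\qquad
\omega_2(r)=\int_r^{r_1}\omega_1(t)\Big(\frac rt\Big)^{\beta/2}\frac{dt}t,
\]
and let $\lambda(r)=C_0\big(\omega(2r)+\omega_1(r)+\omega_2(r)\big)$. The constant $C_0\ge1$ is chosen below, independently of $r_1$. By Fubini's theorem, $\int_0^{r_1}\lambda(t)\,dt/t<\infty$. Since $\lambda\le CC_0\,\omega(2r_1)$, we may assume $\lambda\le\beta/2$. Put
\[
p_\pm(r,z)=\exp\int_r^{r_1}\big(\bar B(t,z)\mp\lambda(t)\big)\frac{dt}t,\qquad V_\pm(r,z)=\int_r^{r_1}p_\pm(t,z)\,dt .
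\]
Then $p_\pm$ is comparable to $p^*$. Moreover $|\nabla_z^jp_\pm|\le C\omega_1r^{-j}p_\pm$ for $j=1,2$, and $p_\pm(t,z)\le(r/t)^{\beta/2}p_\pm(r,z)$ for $t\ge r$. It follows that
\[
|\nabla_zV_\pm|+r|\nabla_z^2V_\pm|+r|\partial_r\nabla_zV_\pm|\le C(\omega_1+\omega_2)\,p_\pm,
\]
and therefore
\[
\cL V_\pm=\frac{p_\pm}{r}\Big(\bar B-B_0\mp\lambda+O(\omega_1+\omega_2)\Big).
\]
The implied constant depends on neither $C_0$ nor $r_1$. For large $C_0$ we obtain $\cL V_+\le0$ in case (i), and $\cL V_-\ge0$ in case (ii).

(i) Up to the exit from $(0,r_1)\times O_1$, the process $V_+(Y)$ is a nonnegative local supermartingale, so it is almost surely bounded. If $Y_t\to(0,\xi)$ with $\xi\in O_1$, Fatou's lemma gives $\int_0^{r_1}p_+(t,\xi)\,dt<\infty$, that is, $\xi\in E^*$. The claim follows by locality.

(ii) Take $O_1\subset E^*$. The function $H(z)=\int_0^{r_1}p_-(t,z)\,dt$ is finite and lower semicontinuous on $O_1$. By Baire's theorem, it is bounded by some $M$ on a closed ball $\{|z-z^0|\le\varrho\}\subset O_1$. Let $\kappa=(M+2)/\varrho^2$ and
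\[
\Psi=V_--\kappa|z-z^0|^2+C_1\kappa r,\qquad H^*=\sup_{|z-z^0|\le\varrho}\big(H(z)-\kappa|z-z^0|^2\big)\ge0 .
\]
Here $C_1$ is so large that $\cL\Psi\ge0$, which is possible because $\cL r\ge\beta/r$ and $\cL|z-z^0|^2\le C/r$.

Since $p_-(t,z)\ge(r_1/t)^\beta$, we can choose $r_2<r_1$ such that $C_1\kappa r_2\le1$ and $p_-\ge C_1\kappa+1$ for $t\le r_2$. On the cylinder $\{0<r<r_2,\ |z-z^0|<\varrho\}$, the function $\Psi$ is bounded and $\sup\Psi\ge H^*$. On its side $\Psi\le-1$, and on its top $\Psi\le H^*-r_2$. Start the diffusion at a point where $\Psi>H^*-r_2$. The bounded submartingale $\Psi(Y)$ shows that it cannot exit almost surely through the side or the top. Hence it exits through the base with positive probability.
\end{proof}

\subsection{The frozen operator}\label{sec:frozen}
From now until the end of Section~\ref{sec:capacity} the patch is elliptic. Put $r_1=r_0/2$. For $0<\delta<r_1$, let $\cL^\delta$ be $\cL$ with $B_0$ replaced by $2$ on $\{r<\delta\}$. The function $1/r$ is $\cL^\delta$-harmonic there, so the $\cL^\delta$-diffusion does not reach $\{r=0\}$.

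Fix $\xi\in O$, and translate $\xi$ to the origin. Let $\cL_\xi$ be the operator on $(0,\infty)\times\R^k$ obtained by evaluating the coefficients $A,B$ of $\cL^\delta$ at $(r\wedge r_1,\xi)$. In this subsection $A$, $B$, expectations and harmonicity all refer to $\cL_\xi$. \emph{The constants do not depend on $\xi$ or $\delta$.} Define
\[
w(t)=\exp\int_{r_1}^tB_0(u)\,\frac{du}u,\qquad m(t)=t^{Q-1}w(t).
\]
For $t\le t'$ we have
\begin{equation}\label{eq:doubling}
\Big(\frac{t'}t\Big)^{\beta}\le\frac{w(t')}{w(t)}\le\Big(\frac{t'}t\Big)^{\Lambda},\qquad
\Big(\frac{t'}t\Big)^{\beta}\le\frac{m(t')}{m(t)}\le\Big(\frac{t'}t\Big)^{Q-1+\Lambda}.
\end{equation}
Write $\|y\|=r\vee\|z\|$ and $U(\eta,R)=(0,R)\times\Delta(\eta,R)$, and let $T_\ell$ be the hitting time of $\{r=\ell\}$. The normal coordinate is a non-explosive scalar diffusion. For $r<\ell$, the bound \eqref{eq:occupation} holds with $T_\ell$ and $\ell$ in place of $\zeta$ and $r_1$.

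The dilations $(r,z_i)\mapsto(\lambda r,\lambda^{\gamma_i}z_i)$ preserve the form of $\cL_\xi$, up to a factor $\lambda^2$. They map the box
\[
\mathcal B(y)=\{(r',z'):|r'-r|<r/4,\ \|z'-z\|<r/4\}
\]
to a box of unit size. There the operator is uniformly elliptic, its drift is bounded, and its leading coefficients have a fixed modulus of continuity. So Harnack's inequality holds on the concentric box of half the size, with a fixed constant, and the $W^{2,2d}$ estimate gives
\begin{equation}\label{eq:interior}
r^{\gamma_i}|\partial_iv(y)|\le C\sup_{\mathcal B(y)}\big(|v|+r^2|\cL_\xi v|\big),\qquad 0\le i\le k .
\end{equation}
The next lemma carries interior bounds up to the boundary.

\begin{lemma}\label{lem:harnack}\leavevmode
\begin{enumerate}
\item With $\kappa_0=\beta/(6\Lambda)$, we have $\Prob_{(r,z)}\big(\sup_{t\le T_\ell}\|Z_t-z\|\ge\lambda\ell\big)\le4ke^{-\kappa_0\lambda}$ for $r<\ell$ and $\lambda\ge1$.
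\item If $v$ is bounded and harmonic in $U(\eta,2R)$, and $|v|\le(R/r)^n$ in $U(\eta,3R/2)$, then $|v|\le C_n$ in $U(\eta,R)$.
\item If $v\ge0$ is bounded and harmonic in $U(\eta,2R)$, then $\sup_{U(\eta,R)}v\le C\inf_{U(\eta,R)}v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, take $\ell=1$ in (i) and $R=1$ in (ii) and (iii).

(i) For $r<1$,
\[
\cL_\xi\big[(2-r)e^{\pm\kappa_0z_i}\big]\le r^{-1}e^{\pm\kappa_0z_i}(-\beta+6\Lambda\kappa_0)=0 .
\]
Apply the maximal inequality to these $2k$ supermartingales, and use $\lambda^{\gamma_i}\ge\lambda$.

(ii) Choose $\lambda\ge1$ with $4ke^{-\kappa_0\lambda}\le2^{-n-1}$, and put $M(t)=\sup_{U(\eta,t)}|v|$. Let $1\le t<t'\le3/2$ and $\ell=(t'-t)/\lambda$. At a point of $U(\eta,t)$ with $r\ge\ell$, we have $|v|\le\ell^{-n}$. From a point with $r<\ell$, stop the diffusion at $T_\ell$ or when $\|Z-z\|$ reaches $t'-t$. By (i),
\[
M(t)\le\lambda^n(t'-t)^{-n}+2^{-n-1}M(t').
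\]
Iterating along $t_j=3/2-2^{-j-1}$ and using $M(3/2)<\infty$, we get
\[
M(1)\le\sum_{j\ge0}2^{-(n+1)j}(\lambda2^{j+2})^n<\infty .
\]

(iii) Chains of $O(1+|\log r|)$ interior Harnack inequalities give
\[
C^{-1}r^nv(1,\eta)\le v(r,z)\le Cr^{-n}v(1,\eta)\qquad\text{in }U(\eta,3/2),
\]
with a fixed $n$. The upper bound $v\le Cv(1,\eta)$ in $U(\eta,1)$ follows from (ii). For the lower bound, (i) provides a fixed $\ell>0$ with the following property: from any point of $U(\eta,1)$ with $r<\ell$, the diffusion reaches $\{r=\ell\}$ inside $U(\eta,3/2)$ with probability at least $1/2$. Hence $v\ge\ell^nv(1,\eta)/(2C)$ in $U(\eta,1)$.
\end{proof}

Fix a smooth $\psi:\R^d\to[0,1]$ that equals $1$ where $|r|\vee\|z\|\le1$ and vanishes where $|r|\vee\|z\|\ge2$. For $s>0$, set
\[
\psi_s(r,z)=\frac1{rs}\,\psi\Big(\frac rs,\frac{z_1}{s^{\gamma_1}},\dots,\frac{z_k}{s^{\gamma_k}}\Big),\qquad K_s(y)=\E_y\int_0^\infty\psi_s(Y_t)\,dt .
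\]

\begin{lemma}\label{lem:frozen}
With $R=s\vee\|y\|$, we have $K_s(y)\asymp m(s)/m(R)$. Moreover, for $0\le i\le k$ and $1\le j\le k$,
\begin{equation}\label{eq:derivatives}
R^{\gamma_i}|\partial_iK_s(y)|+R^{\gamma_i+\gamma_j}|\partial_{ij}K_s(y)|\le C\,\frac{m(s)}{m(R)} .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the tangential integral.} For $r\le\ell$, let $K^\ell(y)=\E_y\int_0^{T_\ell}\psi_s(Y_t)\,dt$. This is at most $\ell/(\beta s)$. Put $\bar\psi(r)=\int\psi_s(r,z)\,dz$. By translation invariance in $z$,
\[
\int K^\ell(r,z)\,dz=\E_r\int_0^{T_\ell}\bar\psi(r_t)\,dt=\int_r^\ell\frac{1}{w(t)}\int_0^t\bar\psi(u)w(u)\,du\,dt .
\]
The second equality holds because its right side is a bounded solution of $f''+B_0f'/r=-\bar\psi$ with $f(\ell)=0$, and $0$ is not reached. Now $\bar\psi(u)\le Cs^{Q-1}/u$, the two sides are comparable for $u\le s$, and $\bar\psi(u)=0$ for $u\ge2s$. By \eqref{eq:doubling}, $\int_0^{2s}\bar\psi w\,du\asymp m(s)$. Thus, for $R\ge4s$,
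\begin{equation}\label{eq:integral}
\int K^{2R}(R,z)\,dz\asymp\frac{R\,m(s)}{w(R)}=R^Q\,\frac{m(s)}{m(R)} .
\end{equation}

\emph{Step 2: the upper bound.} Let $R\ge4s$. The function $K^{2R}$ is harmonic in $\{r<2R,\ \|y\|>R/2\}$. By \eqref{eq:integral} and the interior Harnack inequality, $K^{2R}(R,z)\le Cm(s)/m(R)$ for all $z$. By the strong Markov property at $T_R$, the same bound holds for $K^{2R}-K^R$ on $\{r\le R\}$. Sum over $R,2R,4R,\dots$ and use \eqref{eq:doubling}:
\begin{equation}\label{eq:tail}
K_s\le K^R+Cm(s)/m(R)\qquad\text{on }\{r\le R\}.
\end{equation}
The choice $R=4s$ gives $K_s\le C$ for $\|y\|\le4s$.

The set $\Sigma_R=\{\|y\|=R\}$ is connected. Cover it by a bounded number of interior boxes and of boxes as in Lemma~\ref{lem:harnack}(iii). This gives
\begin{equation}\label{eq:sphere}
K^{2R}\asymp K^{2R}(R,0)\qquad\text{on }\Sigma_R .
\end{equation}
Together with \eqref{eq:tail} at $2R$, it proves $K_s\le Cm(s)/m(R)$ on $\Sigma_R$.

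\emph{Step 3: the lower bound.} A path started at $(R,z)$ with $\|z\|>R$ must hit $\Sigma_R$ before it meets the support of $\psi_s$. Lemma~\ref{lem:harnack}(i) and \eqref{eq:sphere} therefore give
\[
K^{2R}(R,z)\le Ce^{-\|z\|/(CR)}K^{2R}(R,0)\qquad\text{for all }z .
\]
Integrate in $z$ and compare with \eqref{eq:integral}. The result is $K^{2R}(R,0)\ge C^{-1}m(s)/m(R)$. By \eqref{eq:sphere}, $K_s\ge C^{-1}m(s)/m(R)$ on $\Sigma_R$. For $\|y\|<4s$, the diffusion hits $\Sigma_{4s}$ almost surely, so $K_s(y)\ge\inf_{\Sigma_{4s}}K_s\ge C^{-1}$.

\emph{Step 4: tangential derivatives.} By translation invariance, $\partial_z^\alpha K_s$ is the potential of $\partial_z^\alpha\psi_s$. Put $[\alpha]=\sum\gamma_i\alpha_i$. We claim that
\begin{equation}\label{eq:tangential}
|\partial_z^\alpha K_s(y)|\le C_\alpha R^{-[\alpha]}\,m(s)/m(R),\qquad R=s\vee\|y\| .
\end{equation}
Since $|\partial_z^\alpha\psi_s|\le C_\alpha s^{-[\alpha]}\psi_{2s}$, Step 2 shows that $\partial_z^\alpha K_s$ is bounded and proves \eqref{eq:tangential} for $\|y\|\le16s$.

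For $\|y\|>16s$ we use induction on $|\alpha|$. Scale to $R=1$ and divide by $m(s)/m(1)$. The bound for $\alpha$ and \eqref{eq:interior} give $|\partial_j\partial_z^\alpha K_s|\le Cr^{-\gamma_j}$ on $\{\frac12\le\|\cdot\|\le2\}$. This suffices if the normal coordinate of $y=(r,z)$ is at least $1/8$. Otherwise $\|z\|=1$, and Lemma~\ref{lem:harnack}(ii) applies to the bounded harmonic function $\partial_j\partial_z^\alpha K_s$ in $U(z,1/4)$.

\emph{Step 5: normal derivatives.} Normalize again so that $R=1$, and divide by $m(s)/m(1)$. Let $v=\partial_z^\alpha K_s$ with $|\alpha|\le1$. It remains to show that $|\partial_rv(y)|\le C$. For $r\ge1/2$ this follows from \eqref{eq:interior}.

For $r<1/2$, we have $s\vee\|(t,z)\|=1$ on the whole segment $0<t\le r$. Near this segment, $v$ and its first two tangential derivatives are bounded, by \eqref{eq:tangential}. The source terms are $O(1/t)$, because they vanish there unless $s\asymp1$. By \eqref{eq:interior}, $|\partial_rv|+|\partial_r\nabla_zv|\le C/t$. The equation for $v$ now gives
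\[
|\partial_r(w\,\partial_rv)|=w\,|\partial_r^2v+B_0\,\partial_rv/t|\le Cw(t)/t\qquad\text{a.e.}
\]
Near $0$, $w(t)$ is a constant multiple of $t^2$, so $w\,\partial_rv\to0$ as $t\downarrow0$. Integration and \eqref{eq:doubling} yield
\[
|\partial_rv|\le\frac C{w(r)}\int_0^r\frac{w(t)}t\,dt\le\frac C\beta .
\]
This holds for almost every $z$, and by continuity for every $z$.
\end{proof}

\subsection{From frozen to variable coefficients}\label{sec:unfreeze}
Put
\[
m(\xi,t)=t^{Q-1}/p(t,\xi),\qquad \psi_{\xi,s}(r,z)=\psi_s(r,z-\xi),\qquad \|y-\xi\|=r\vee\|z-\xi\| .
\]
The function $m(\xi,\cdot)$ satisfies \eqref{eq:doubling}. On $[\delta,r_1]$ it is a constant multiple of the function $m$ attached to $\cL_\xi$. Let $\zeta$ be the exit time from $U=U(\xi_0,\varepsilon)$. With $\E^\delta$ denoting expectation for the $\cL^\delta$-diffusion, define
\[
G_{\xi,s}(y)=\E^\delta_y\int_0^\zeta\psi_{\xi,s}(Y_t)\,dt .
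\]

\begin{lemma}\label{lem:green}
There are $C$ and $\varkappa\in(0,\frac12]$ such that the following holds for each $\xi_0\in O$ and all sufficiently small $\varepsilon$. Let $\xi\in\Delta(\xi_0,\varepsilon/2)$, $0<\delta\le s\le\varepsilon$, $y\in U$ and $R=s\vee\|y-\xi\|$. Then
\[
G_{\xi,s}(y)\le C\,\frac{m(\xi,s)}{m(\xi,R)},\qquad\text{and}\qquad G_{\xi,s}(y)\ge\frac1C\,\frac{m(\xi,s)}{m(\xi,R)}\quad\text{if }R\le\varkappa\varepsilon .
\]
\end{lemma}

\begin{proof}
Take $8\varepsilon\le r_1$ and $\Delta(\xi_0,\varepsilon)\subset\subset O$. Translate $\xi$ to the origin and drop it from the notation. Let
\[
\mathcal T=\{2^js:j\ge0,\ 2^js\le4\varepsilon\},\qquad \bar\omega(t)=\omega((k+1)t),\qquad \Omega=\sum_{t\in\mathcal T}\bar\omega(t).
\]
Then $\Omega\le C\int_0^{8\varepsilon}\bar\omega(t)\,dt/t$. By the Dini condition, $\Omega\to0$ as $\varepsilon\to0$, uniformly in $s$.

Fix $u\in\mathcal T$, and write $R_u=u\vee\|y\|$. The operator $\cL^\delta-\cL_\xi$ has no $\partial_r^2$ term, because $A_{00}=1$. Using \eqref{eq:dini}, \eqref{eq:derivatives} and $r\le R_u$, we find that in $U$
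\[
|(\cL^\delta-\cL_\xi)K_u|\le C\,\frac{\bar\omega(R_u)}{rR_u}\,\frac{m(u)}{m(R_u)}\le C\sum_{t\in\mathcal T,\ t\ge u}\bar\omega(t)\,\frac{m(u)}{m(t)}\,\psi_t .
\]
The last inequality uses only the term with $R_u\le t<2R_u$. Apply It\^o's formula to $K_u$ along the $\cL^\delta$-diffusion. The localization can be removed because $K_u$ is bounded and \eqref{eq:occupation} holds. We obtain
\begin{equation}\label{eq:duhamel}
\big|G_u(y)-K_u(y)+\E^\delta_yK_u(Y_\zeta)\big|\le C\sum_{t\in\mathcal T,\ t\ge u}\bar\omega(t)\,\frac{m(u)}{m(t)}\,G_t(y).
\end{equation}

Let
\[
M=\max_{t\in\mathcal T}\ \sup_{y\in U}\ G_t(y)\,\frac{m(R_t)}{m(t)} .
\]
This is finite by \eqref{eq:occupation}. Since $R_t\ge R_u$ for $t\ge u$, the right side of \eqref{eq:duhamel} is at most $C\Omega M\,m(u)/m(R_u)$. Lemma~\ref{lem:frozen} now gives $M\le C+C\Omega M$. For small $\varepsilon$ this forces $M\le2C$, which is the upper bound.

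The point $Y_\zeta$ lies on the top or the side of $U$, so $\|Y_\zeta\|\ge\varepsilon/2$. For $R\le\varepsilon/2$, it follows from \eqref{eq:duhamel}, Lemma~\ref{lem:frozen} and \eqref{eq:doubling} that
\[
G_s(y)\ge\Big(C^{-1}-C(R/\varepsilon)^\beta-C\Omega\Big)\frac{m(s)}{m(R)} .
\]
Choosing $\varkappa$ and $\varepsilon$ small gives the lower bound.
\end{proof}

\subsection{From Green functions to capacity}\label{sec:capacity}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $\xi_0\in O'$, take $U=U(\xi_0,\varepsilon)$ as in Lemma~\ref{lem:green}, with $\Delta(\xi_0,\varepsilon)\subset\subset O'$. Put $\Delta_0=\Delta(\xi_0,\varkappa\varepsilon/4)$. By \eqref{eq:doubling},
\[
\int_\varrho^{r_0}t^{-Q}p(t,\xi)\,dt=\int_\varrho^{r_0}\frac{dt}{t\,m(\xi,t)}\asymp\frac1{m(\xi,\varrho)}\qquad(0<\varrho\le r_0/2).
\]
With the convention $m(\xi,0)=0$, Fubini's theorem gives, for measures carried by $\Delta_0$,
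\begin{equation}\label{eq:kernel}
\cI(\pi)\asymp\iint\frac{\pi(d\xi)\,\pi(d\eta)}{m(\xi,\|\xi-\eta\|)} .
\end{equation}
Below, $C_y$ may depend on the starting point $y$ and on $\varepsilon$, but not on $\xi$, $s$ or $\delta$.

\emph{Finite energy implies attainment.} Let $\pi$ be a probability measure on $O'$ with $\cI(\pi)<\infty$, and take $\xi_0\in O'$ in its support. After restricting and normalizing, we may assume that $\pi$ is carried by $\Delta_0$. Fix $y=(r,z)\in U(\xi_0,\varkappa\varepsilon/4)$, and let $\delta=s<r/2$. Lemma~\ref{lem:green} gives
\[
C_y^{-1}m(\xi,s)\le G_{\xi,s}(y)\le C_y\,m(\xi,s),\qquad \xi\in\Delta_0 .
\]
Hence the random variable
\[
\Xi=\int\frac1{m(\xi,s)}\int_0^\zeta\psi_{\xi,s}(Y_t)\,dt\,\pi(d\xi)
\]
satisfies $\E^\delta_y\,\Xi\ge C_y^{-1}$. On the support of $\psi_{\eta,s}$ we have $s\vee\|\xi-\eta\|\le3(s\vee\|\cdot-\xi\|)$. The Markov property, the upper bound in Lemma~\ref{lem:green} and \eqref{eq:kernel} give
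\begin{align*}
\E^\delta_y\,\Xi^2&=2\iint\frac{\pi(d\xi)\,\pi(d\eta)}{m(\xi,s)\,m(\eta,s)}\;\E^\delta_y\int_0^\zeta\psi_{\eta,s}(Y_t)\,G_{\xi,s}(Y_t)\,dt\\
&\le C_y\iint\frac{\pi(d\xi)\,\pi(d\eta)}{m(\xi,s\vee\|\xi-\eta\|)}\le C_y\,\cI(\pi).
\end{align*}
By the Cauchy--Schwarz inequality, the probability of $\{\Xi>0\}$ is bounded below independently of $s$. On this event $T_{2s}<\zeta$. The $\cL$- and $\cL^\delta$-diffusions have the same law up to $T_{2s}\wedge\zeta$. Letting $s\downarrow0$, we see that the $\cL$-diffusion has $\inf_{t<\zeta}r_t=0$ with positive probability. It then converges at time $\zeta$ to a point of the closed base of $U$, which is contained in $O'$.

\emph{Attainment implies finite energy.} Suppose that $O'$ is attained. By locality, we can choose $\xi_0$ and $y=(r,z)\in U$ such that, for the $\cL$-diffusion,
\[
\pi(\cdot)=\Prob_y\big(r_{\zeta-}=0,\ Z_{\zeta-}\in\cdot\cap\Delta_0\big)
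\]
is a nonzero measure. Let $\xi\in\Delta_0$ and $\delta<s<r\wedge\varkappa\varepsilon$. Apply the strong Markov property of the $\cL^\delta$-diffusion at $T_\delta$. Both bounds of Lemma~\ref{lem:green} together give
\[
C_y\ge\frac{G_{\xi,s}(y)}{m(\xi,s)}\ge\frac1C\;\E_y\bigg[\frac{1}{m(\xi,s\vee\|Z_{T_\delta}-\xi\|)};\ T_\delta<\zeta,\ Z_{T_\delta}\in\Delta_0\bigg].
\]
The last expectation is the same for $\cL^\delta$ and for $\cL$. On the event that defines $\pi$, we have $Z_{T_\delta}\to Z_{\zeta-}\in\Delta_0$ as $\delta\downarrow0$. Let $\delta\downarrow0$ using Fatou's lemma, and then let $s\downarrow0$:
\[
\int\frac{\pi(d\eta)}{m(\xi,\|\xi-\eta\|)}\le C_y,\qquad \xi\in\Delta_0 .
\]
By \eqref{eq:kernel}, $\cI(\pi)<\infty$. By Proposition~\ref{prop:normal}(i) with $B^*=B_0$, the measure $\pi$ is carried by $E$.

\emph{The two special cases.} For (i), choose a subset of $E\cap O'$ with positive finite measure on which $\int_0^{r_0}p(t,\xi)\,dt$ is bounded. Lebesgue measure on this subset has finite energy.

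For (ii), suppose that $\pi\ne0$ has finite energy and is carried by $E\cap O'$. Fix $\epsilon\in(0,1)$. Then $p(t,\xi)\ge t^{\epsilon-1}/C_\epsilon$. So for $\pi$-almost every $\xi$, the ratio $\pi(\Delta(\xi,t))/t^{Q-\epsilon}$ is bounded in $t$. Restrict $\pi$ to a set of positive mass on which this bound is uniform. A Euclidean cube of side $t\le1$ is covered by $Ct^{k-Q}$ sets $\Delta(\cdot,t)$, so its restricted mass is $O(t^{k-\epsilon})$. Hence $E\cap O'$ has dimension at least $k-\epsilon$, for every $\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
If (i) or (ii) fails, then $\partial D$ is attained, by Lemma~\ref{lem:known}(iii) or Theorem~\ref{thm:local}. So $S$ is not a martingale.

Conversely, assume (i) and (ii). By Lemma~\ref{lem:known}, it suffices to show that every boundary point has a neighbourhood in $\partial D$ that is not attained. Lemma~\ref{lem:known}(iii) covers the points that are not critical, and Theorem~\ref{thm:local} covers the bases of the patches. At any remaining point (O) holds. Near it, put $V=\int_\rho^1dt/\varpi(t)$. Concavity gives $t\varpi'(t)\le\varpi(t)$, and so
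\[
\Lt V=\frac{h\,\varpi'(\rho)}{2\varpi(\rho)^2}-\frac{\Lt\rho}{\varpi(\rho)}\le\frac{\varphi}{2\varpi(\rho)}\le\frac12 .
\]
While $Y$ stays near the point, $V(Y_t)-t/2$ is thus a local supermartingale, bounded below on bounded time intervals. Since $V\to\infty$ at the boundary, the neighbourhood is not attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sign}]
Necessity is Lemma~\ref{lem:known}(iii). Suppose that $\Ft\le0$. Along a normal segment $t\mapsto\xi-t\nu(\xi)$, the gradient $\nabla\rho$ is constant and $\nabla^2\rho$ is Lipschitz in $t$, locally uniformly in $\xi$ \cite[Lemma~14.17]{GT01}. Also, $g$ is the mean of $\partial_th$ over $[0,t]$. Since $t\le C\varpi(t)$ for small $t$, we get
\[
\varphi(\xi-t\nu(\xi))\le2\Ft(\xi)+C\varpi(t)\le C\varpi(t).
\]
In the Osgood case this is (O). In the Dini case, Lemma~\ref{lem:chart}(i) gives a patch with $B_0\ge B^*:=1-C\varpi(r^2)$. Then $p^*(t)\asymp1/t$ and $E^*=\emptyset$, so Proposition~\ref{prop:normal}(i) shows that its base is not attained. The proof ends as for Theorem~\ref{thm:main}.
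\end{proof}

\section{Applications to correlated square-root models}\label{sec:SV}

Let $(W^0,\dots,W^k)$ be a Brownian motion with a positive definite correlation matrix. On $D=(0,\infty)\times\R^k$, consider
\begin{equation}\label{eq:model}
\begin{aligned}
dX_t&=\big(\alpha(X_t,Z_t)-\kappa X_t\big)\,dt+\sqrt{X_t}\,dW^0_t,\\
dZ^i_t&=-\lambda_iZ^i_t\,dt+\eta_iX_t^{(\gamma_i-1)/2}\,dW^i_t,\qquad
S=\cE\Big(-\int_0^\cdot\frac{c(X_t,Z_t)}{\sqrt{X_t}}\,dW^0_t\Big),
\end{aligned}
\end{equation}
with $\kappa,\lambda_i\ge0$, $\eta_i>0$ and $\gamma_i\in[1,2]$. When the drivers are correlated, Assumption~\ref{ass:smooth} may fail, but Theorem~\ref{thm:local} still applies.

\begin{theorem}\label{thm:SV}
Let $\alpha\ge\frac12$ and $c$ be bounded Borel functions with $\liminf_{x\downarrow0}\inf_z(\alpha-c)>\frac14$. Suppose that they are Dini continuous in $z$ on bounded sets, uniformly in $x$. Define $\cI$ by \eqref{eq:energy}, with $r_0=1$ and
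\[
p(t,\xi)=t\,\exp\int_{t^2}^1\frac{2(\alpha-c)(x,\xi)}x\,dx .
\]
Then $S$ is a true martingale if and only if $\cI(\pi)=\infty$ for every probability measure $\pi$ on $\R^k$. It suffices to test measures carried by $E$.
\end{theorem}

\begin{proof}
The function $V=x-\log x+|z|^2$ tends to infinity at the boundary and at infinity, and the original generator applied to it is at most $CV$. So Assumption~\ref{ass:standing} holds. Let $\rho_i$ be the correlation between $W^0$ and $W^i$. With $r=\sqrt x$, formula \eqref{eq:chart} gives $q=1/8$, a constant positive definite matrix $A$, and
\[
B_0=4(\alpha-c-\kappa r^2)-1,\qquad B_i=-8\big(\lambda_iz_ir^{2-\gamma_i}+\rho_i\eta_ic\big).
\]
Every bounded open set is therefore the base of an elliptic patch. Its scale density is comparable to the stated $p$.

It remains to check that under $\Qt$ every finite exit has a limit in $\partial D$. The drift of $X$ is bounded above and its variance is linear, so $X$ is bounded on bounded time intervals. Moreover,
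\[
d\sqrt{X_t}=\frac{B_0}{8\sqrt{X_t}}\,dt+\frac12\,d\widehat W^0_t
\]
for a Brownian motion $\widehat W^0$, and $B_0$ is bounded below by a positive constant for small $x$. Hence $\int_0^{\tau_D}X_t^{-1/2}\,dt<\infty$ on $\{\tau_D<\infty\}$. The shifted drift of $Z^i$ is $-\lambda_iZ^i+O(1+X^{-1/2})$, so $(X,Z)$ converges at $\tau_D$. Now apply Lemma~\ref{lem:known}(i) and Theorem~\ref{thm:local}.
\end{proof}

Take $\alpha=\frac12$ and $c(x,z)=c(z)/\log(1/x)$ near $x=0$. Then $E=\{c>\frac12\}$ is open, and we recover the threshold $\sup c\le\frac12$ of \cite[Thm.~3.2]{BX26}. In the next example, the answer depends on the fine geometry of $E$.

\begin{example}[a Cantor set of critical points]\label{ex:cantor}
Let $k=1$ and $\gamma=\gamma_1$. Take $1=v_0>v_1>\cdots$ with $v_n\to0$ and $v_{n+1}/v_n\to1$, and put $\ell_n=2^{-n}v_n$. Construct $\mathcal K\subset[0,1]$ by keeping, at step $n$, the two end intervals of length $\ell_n$ in each current interval. The set $\mathcal K$ is Lebesgue null. In \eqref{eq:model}, let
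\[
\alpha=\tfrac12+\min\{\dist(z,\mathcal K),1\},
\]
and let $c=c(x)$ be bounded and continuous, with $c(0)=0$. Then $E\subset\mathcal K$, and on $\mathcal K$
\[
p(t)=t^{-1}\exp\Big(-\int_{t^2}^1\frac{2c(x)}x\,dx\Big).
\]

The capacity computation is classical \cite{Car67}. For $\ell_n<t\le\ell_{n-1}$, put $v(t)=v_n$, so that $t\asymp2^{-n}v(t)$. For such $t$, every probability measure $\pi$ on $\mathcal K$ satisfies
\[
\int\pi\big((\xi-t,\xi+t)\big)\,\pi(d\xi)\ge2^{-n},
\]
by the Cauchy--Schwarz inequality. For the uniform measure on $\mathcal K$, this integral is at most $8\cdot2^{-n}$. Theorem~\ref{thm:SV} therefore gives
\[
S\text{ is a true martingale}\iff\int_0\frac{p(t)}{v(t^\gamma)}\,dt=\infty .
\]

(a) Let $v_n=(n+1)^{-b}$ with $b>0$, and let $c(x)=c_0/\log(1/x)$ near $0$. The integrand is comparable to $t^{-1}(\log(1/t))^{b-2c_0}$. Hence
\[
S\text{ is a true martingale}\iff c_0\le\frac{1+b}2 .
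\]
For $\frac12<c_0\le\frac{1+b}2$, the exponential is a martingale although every normal line over $\mathcal K$ is accessible. For larger $c_0$, mass is lost, and only through a null set.

(b) Let $v_n=e^{-\sqrt{n\log2}}$, and let $c(x)=c_0/\sqrt{\log(1/x)}$ near $0$, with $c_0>0$. The integrand is comparable to $t^{-1}\exp\big((\sqrt\gamma-4\sqrt2\,c_0)\sqrt{\log(1/t)}\big)$. Hence
\[
S\text{ is a true martingale}\iff32c_0^2\le\gamma .
\]
\end{example}

\section{Sharpness of the hypotheses}\label{sec:sharp}

One might hope that Assumption~\ref{ass:smooth} alone permits an exact test in terms of the normal coefficients $h$ and $\Lt\rho$. It does not. In Example~\ref{ex:cantor}(b), take independent drivers and $\frac1{32}<c_0^2\le\frac1{16}$. The models with $\gamma=1$ and $\gamma=2$ both satisfy Assumption~\ref{ass:smooth}, and they have the same $h$, $\Lt\rho$, $\Ft$ and $\theta$. The first exponential is a strict local martingale, and the second is a true martingale. So some information on the tangential motion, such as the weights $\gamma_i$, is indispensable.

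Next we show that the Dini condition on the modulus in \eqref{eq:dini} cannot be weakened. In both propositions below, $D=(0,\infty)\times\R$ and the Brownian motions $W^0,W^1$ are independent.

\begin{proposition}\label{prop:dini}
Let $\omega$ be continuous and nondecreasing, with $\omega(0)=0$ and $\int_0^1\omega(t)\,dt/t=\infty$. There is a model satisfying Assumptions~\ref{ass:standing} and \ref{ass:smooth}, with $\Ft\equiv0$, that has a patch with base $\R$ and the following properties.
\begin{enumerate}
\item $A=I$, $B_1=0$, and $B_0$ is smooth and satisfies \eqref{eq:dini} with this $\omega$.
\item $E$ has full Lebesgue measure, so probability measures of finite energy exist.
\item $S$ is a true martingale.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $dX=\frac12dt+\sqrt X\,dW^0$ and $dZ=\frac12dW^1$, with $S$ as in \eqref{eq:model}. Put $r=\sqrt x$ and $u=\log(1/r)$. Then $\Lt=\cL/8$, $B_0=1-4c$, and
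\[
r^2\cL=\partial_u^2+4c\,\partial_u+e^{-2u}\partial_z^2 .
\]
We construct $c$ from rapid tangential oscillations. The diffusion averages them out, while almost every normal line sees only their positive part.

Let $u_2=4$. For $j\ge2$, choose $u_{j+1}\ge2u_j$ and $\chi_j\in C_c^\infty(u_j,u_{j+1})$ with
\[
0\le\chi_j(u)\le\tfrac14\min\{1,\omega(e^{-u})\},\qquad \int\chi_j\,du=2^j .
\]
This is possible because $\omega$ is not Dini. Let $\phi_j$ be smooth and $1$-periodic with mean zero and $|\phi_j|\le1$, and equal to $2^{-j}$ outside an interval of length $2^{1-j}$ in each period. Let $\Phi_j$ be periodic with $\Phi_j''=\phi_j$. For integers $n_j$ to be chosen, define
\[
f(u)=\sum_{j\ge2}\big(1-e^{-u/u_j}\big),\qquad \epsilon(u,z)=\sum_{j\ge2}\chi_j(u)\,\phi_j(n_jz).
\]
Then $f(u)\to\infty$ and $f(u_{j+1})\le j+1$. The ratio $-f''/f'$ is a weighted mean of the numbers $1/u_j$. It lies in $[0,\frac14]$ and tends to $0$.

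Set $4c=-f''/f'+\epsilon$ for $u\ge1$, and cut $c$ off smoothly for larger $x$. Then $B_0\ge\frac12$ on the patch $\{u>1\}$, and $c\to0$ uniformly as $x\downarrow0$. Both assumptions, the identity $\Ft\equiv0$ and property (i) follow.

By the Borel--Cantelli lemma, almost every $z$ has $\phi_j(n_jz)=2^{-j}$ for all large $j$. For such $z$, we have $\int_1^u\epsilon(v,z)\,dv\ge j-C(z)$ on $[u_j,u_{j+1}]$. Hence
\[
\int_0^{r_0}p(t,z)\,dt=C\int_1^\infty f'(u)\,e^{-\int_1^u\epsilon(v,z)\,dv}\,du\le C'(z)\Big(1+\sum_j(j+1)e^{-j}\Big)<\infty ,
\]
which is (ii).

For (iii), put
\[
V=f(u)-\sum_jn_j^{-2}\,e^{2u}f'(u)\,\chi_j(u)\,\Phi_j(n_jz).
\]
We have $r^2\cL f=\epsilon f'$, and the tangential second derivative of the sum cancels this term exactly. The remaining terms are supported in the intervals $(u_j,u_{j+1})$. There they are $O(n_j^{-2})$, with constants that do not depend on $n_j$. For large enough $n_j$ we get $|V-f|\le1$ and $|\cL V|\le1$. Since $V\to\infty$ as $r\downarrow0$, the boundary is not attained.
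\end{proof}

Finally, the Osgood condition in Corollary~\ref{cor:sign} is optimal when $g$ is allowed to vanish.

\begin{proposition}\label{prop:osgood}
Let $\varpi$ be a concave modulus of continuity with $\int_0^1dt/\varpi(t)<\infty$. There is a model satisfying Assumptions~\ref{ass:standing} and \ref{ass:smooth} in which $a$ is smooth, $\mut$ has modulus $\varpi$ and $\Ft\equiv0$, but $S$ is not a true martingale.
\end{proposition}

\begin{proof}
Take $dX=X\,dW^0$, $dZ=dW^1$ and $S=\cE\big(-\int\varpi(X\wedge1)X^{-1}\,dW^0\big)$. Under $\Qt$,
\[
dX=-\varpi(X\wedge1)\,dt+X\,d\widehat W^0,
\]
so $\Ft\equiv0$. Write $X=MH$ with $M=\cE(\widehat W^0)$. Then $H'=-\varpi(MH\wedge1)/M$. With positive probability, $\frac12\le M\le2$ on $[0,1]$. On this event, if $X_0\le\frac12$, concavity gives $H'\le-\varpi(H)/4$. So $H$ reaches $0$ before time $1$ whenever also $4\int_0^{X_0}dt/\varpi(t)<1$. Apply Lemma~\ref{lem:known}(i).
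\end{proof}

\section{Conclusion}\label{sec:conclusion}

On elliptic patches the critical case is settled. Mass is lost exactly when the boundary has positive capacity for the energy \eqref{eq:energy}, which is built from Feller's scale densities and the scaling weights. The Dini condition is the exact range of moduli for which this criterion holds.

We do not obtain an exact test under Assumption~\ref{ass:smooth} alone. Three situations remain open. The first is tangential oscillation beyond the Dini class, where Proposition~\ref{prop:dini} shows that the scale densities of the normal lines give the wrong answer. The second concerns patches that are not elliptic but have $B_0$ tangentially Dini: Proposition~\ref{prop:normal} decides them unless $E$ is nonempty with empty interior. The third concerns critical points that lie in no patch and at which (O) fails. Corners and explosion at infinity are separate questions and are not treated here.

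\end{document}
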